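\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref}

\newtheorem{defn}{Definition}[section]
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{cor}[defn]{Corollary}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\HH}{\mathfrak H}
\newcommand{\M}{\mathcal M}
\newcommand{\MI}{\mathcal{MI}}
\newcommand{\F}{\mathcal F}
\newcommand{\E}{\mathcal E}

\begin{document}

\title{Cuspidal modular iterated integrals via the Poisson kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Diamantis's theorem that the Poincar\'e series of the Eichler integrals of a cusp form produce extended modular iterated integrals of length $2$. It covers the full range of weights and uses no L-functions or Whittaker functions. Convergence, growth and the Fourier expansion are all read off from one finite formula, by means of Hecke's bound and the expansion of the cotangent.
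\end{abstract}

\section{Introduction}

This note concerns a family of functions in the algebra $\M$ of \emph{real-analytic modular forms} of F.~Brown \cite{Br}. The elements of that algebra satisfy a transformation law with two weights and have an expansion
\begin{equation}\label{FE}
\sum_{|j|\le N} y^j \sum_{l,m\ge 0} a^{(j)}_{l,m}\, q^l \bar q^m \qquad (z=x+iy,\ q=e^{2\pi i z}).
\end{equation}
To find modular iterated integrals that come from cusp forms, N.~Diamantis \cite{Di} averaged the Eichler integrals of a cusp form of weight $k$ over the modular group, in weights $(r,s)$ with $r+s>k$. His main theorem (Th.~2.6 of \cite{Di}) states that the coefficients of the resulting polynomials $\phi^\pm_{r,s}$ are \emph{extended modular iterated integrals of length $2$}. The differential equations behind this statement are a direct computation. The work lies in two analytic questions.

{\it Question 1.} Why do the series converge for all $r+s>k$?

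In \cite{Di} this is deduced from the functional equation and the convexity bound for additively twisted L-functions. Ahlb\"ack, Magnusson and Raum \cite{AMR} treat the holomorphic case $s=0$. They note that a general result of Mertens and Raum \cite{MR} covers $r\ge k+3$, and they too appeal to convexity to improve on it. We will see that no cancellation in the period integrals is needed: it is enough to integrate $|f|$ along a vertical line (Lemma~\ref{periods}).

{\it Question 2.} Why do the coefficients have an expansion \eqref{FE}?

In \cite{Di} each coefficient is first written as a double sum of series of twisted L-values. Poisson summation is then applied, and the Fourier integrals are evaluated through Whittaker functions, which degenerate at the relevant parameters. Here the only expansion we compute is that of the periodic Poisson kernel, a geometric series. All other weights follow from it, because the form \eqref{FE} is preserved by differentiation and by multiplication by $y$ (Lemma~\ref{kernel}). The same lemma gives convergence and polynomial growth, so Props.~2.3 and 2.4 of \cite{Di} are replaced by a single short argument (Prop.~\ref{member}). The theorem itself is Th.~\ref{main}. In Sect.~\ref{second} we recover the application to second-order forms.

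Several ingredients are borrowed, although we prove them again. The splitting \eqref{split} and the differential equations of Prop.~\ref{diff} are as in \cite{Di}, and the modularity of the coefficients is Prop.~7.1 of \cite{Br}. Series weighted by a period cocycle go back to Eichler (see \cite{Kn}). Expansions in powers of $X-z$ go back to Kuga and Shimura \cite{KS} and are used in \cite{Di, AMR}. Lemma~\ref{kernel} is a non-holomorphic version of Eisenstein's device of differentiating the cotangent series \cite{We}. For untwisted Eisenstein series, a direct derivation of \eqref{FE} by Poisson summation is given in \cite{Sa}.

\section{Real-analytic modular forms attached to cusp forms}

\subsection{Definitions and notation}

\subsubsection{Spaces and actions}

Throughout, $\G=\mathrm{SL}_2(\ZZ)$, $T=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $B=\{\pm T^l;\ l\in\ZZ\}$. If $\g\in\G$ has lower row $(c,d)$, we write $j(\g,z)=cz+d$, so that
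\begin{equation}\label{moebius}
\g X-\g z=\frac{X-z}{j(\g,X)\,j(\g,z)}.
\end{equation}
For integers $r,s$ with $r+s$ even and a function $g$ on the upper half-plane $\HH$, put
$$J_{r,s}(\g,z)=j(\g,z)^{-r}j(\g,\bar z)^{-s},\qquad (g|_{r,s}\g)(z)=J_{r,s}(\g,z)\,g(\g z).$$
For $r+s\ge4$ we have the Eisenstein series $\E_{r,s}(z)=\sum_{\g\in B\backslash\G}J_{r,s}(\g,z)$.

Let $\F$ be the set of functions \eqref{FE} whose inner series converge absolutely for $|q|<1$. It is an algebra containing $y^{\pm1}$, and it is closed under $\partial/\partial z$, $\partial/\partial\bar z$ and complex conjugation. Its elements are real-analytic and grow at most polynomially as $y\to\infty$, uniformly in $x$. The $|_{r,s}$-invariant elements of $\F$ form the space $\M_{r,s}$, and $\M=\bigoplus\M_{r,s}$. We write $S_k$ for the space of holomorphic cusp forms of weight $k$ for $\G$, and $S=\bigoplus S_k$.

\subsubsection{Extended modular iterated integrals}

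The Maass operators
$$\partial_r=2iy\frac{\partial}{\partial z}+r\qquad\text{and}\qquad\bar\partial_s=-2iy\frac{\partial}{\partial\bar z}+s$$
send $\M_{r,s}$ to $\M_{r+1,s-1}$ and $\M_{r-1,s+1}$ respectively (Sect.~2 of \cite{Br}). The resulting operators on $\M$ are called $\partial$ and $\bar\partial$. Let $\mathcal I$ be the span of the products $y^j\E_{r,s}f$ with $j\in\ZZ$, $r,s\ge1$, $r+s\ge4$ and $f\in S$, and let $\bar{\mathcal I}$ be its complex conjugate.

\begin{defn}[\cite{Di}, Def.~2.2]\label{MI}
The space $\MI_2'$ is the largest subspace $\mathcal N\subset\M$ such that
\begin{equation}\label{incl}
\partial\mathcal N\subset\mathcal N+\mathcal I\qquad\text{and}\qquad\bar\partial\mathcal N\subset\mathcal N+\bar{\mathcal I}.
\end{equation}
\end{defn}

\subsection{Two lemmas}

Call a function $\mu:\Q\to\C$ \emph{summable} if it has period $1$ and $\sum_{0\le\xi<1}|\mu(\xi)|<\infty$.

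\begin{lem}\label{kernel}
Let $\mu$ be summable and let $a,b$ be integers with $a+b\ge2$. Then
$$H_{a,b}(\mu;z):=\sum_{\xi\in\Q}\frac{\mu(\xi)}{(z-\xi)^a(\bar z-\xi)^b}$$
converges absolutely and locally uniformly on $\HH$, and it belongs to $\F$.
\end{lem}

\begin{proof}
For $z$ in a compact set and $\xi\in[l,l+1)$ we have $|z-\xi|\gg1+|l|$, which gives the convergence. The imaginary part of the classical identity
$$\lim_{N\to\infty}\sum_{|l|\le N}\frac1{z-l}=\pi\cot\pi z=-\pi i\Big(1+2\sum_{m\ge1}q^m\Big)$$
is the expansion of the Poisson kernel,
$$\sum_{l\in\ZZ}\frac{y}{|z-l|^2}=\pi\Big(1+\sum_{m\ge1}(q^m+\bar q^m)\Big).$$
We replace $z$ by $z-\xi$, multiply by $\mu(\xi)$ and sum over $0\le\xi<1$. This gives
$$H_{1,1}=\frac\pi y\Big(\hat\mu(0)+\sum_{m\ge1}\big(\hat\mu(m)q^m+\hat\mu(-m)\bar q^m\big)\Big),\qquad \hat\mu(m)=\sum_{0\le\xi<1}\mu(\xi)e^{-2\pi im\xi}.$$
Since $\hat\mu$ is bounded, $H_{1,1}\in\F$. All cases with $a,b\ge1$ now follow from
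$$\frac{\partial H_{a,b}}{\partial z}=-aH_{a+1,b},\qquad\frac{\partial H_{a,b}}{\partial\bar z}=-bH_{a,b+1}.$$
In particular the lemma holds whenever $b=1$. Next, $\bar z-\xi=(z-\xi)-2iy$ gives
$$H_{a,b}=H_{a-1,b+1}-2iy\,H_{a,b+1}.$$
Both pairs of indices on the right have sum at least $2$, so the case $b\le0$ follows by descending induction on $b$. The case $a\le0$ is its complex conjugate.
\end{proof}

From now on we fix an even $k\ge4$ and $f\in S_k$, and we put $n=k-2$. The denominator of $\xi\in\Q$ is denoted by $c_\xi\ge1$. The map $\g\mapsto\xi=\g^{-1}\infty$ identifies the non-trivial cosets in $B\backslash\G$ with $\Q$. With the sign of $\g$ suitably chosen,
\begin{equation}\label{cusp}
j(\g,z)=c_\xi(z-\xi).
\end{equation}

\begin{lem}\label{periods}
For $\xi\in\Q$ and $0\le m\le n$, we have $\int_0^\infty|f(\xi+it)|\,t^m\,dt\ll_f c_\xi^{k-2}$.
\end{lem}

\begin{proof}
The function $y^{k/2}|f(z)|$ is $\G$-invariant and decays exponentially as $y\to\infty$. Hence it is bounded (Hecke's bound), and there is a $C$ such that
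$$|f(z)|\le C\min(y^{-k/2},y^{-k})\qquad\text{for all $z\in\HH$.}$$
Let $c=c_\xi$ and let $\g$ be as in \eqref{cusp}. The point $\g(\xi+it)$ has imaginary part $1/(c^2t)$, so
$$|f(\xi+it)|=(ct)^{-k}|f(\g(\xi+it))|\le C(ct)^{-k}(c^2t)^k=Cc^k.$$
The integral is therefore at most
\[
C\Big(\int_0^{c^{-2}}c^k\,dt+\int_{c^{-2}}^1t^{-k/2}\,dt+\int_1^\infty t^{-2}\,dt\Big)\le3Cc^{k-2}.\qedhere
\]
\end{proof}

\subsection{The family $\phi^\pm_{r,s}$}

Let $P_n$ be the space of polynomials in $X$ of degree at most $n$. Complex conjugation is understood to fix $X$. The group $\G$ acts on the right on functions $G:\HH\to P_n$ by
$$(G\|_{r,s}\g)(z,X)=J_{r,s}(\g,z)\,j(\g,X)^n\,G(\g z,\g X).$$
The Eichler integral and the period polynomials of $f$ are
$$F_f^+(z,X)=\int_{i\infty}^zf(w)(X-w)^n\,dw,\qquad\rho_f^+(\g)=\int_{\g^{-1}\infty}^{i\infty}f(w)(X-w)^n\,dw,$$
and $F_f^-$, $\rho_f^-$ denote their conjugates. The substitution $w\mapsto\g w$ and \eqref{moebius} show that
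\begin{equation}\label{split}
F_f^\pm\|_{r,s}\g=J_{r,s}(\g,z)\big(F_f^\pm+\rho_f^\pm(\g)\big).
\end{equation}
This depends only on the coset $B\g$, so we may set
$$\phi^\pm_{r,s}=\sum_{\g\in B\backslash\G}F_f^\pm\|_{r,s}\g.$$
We abbreviate $u=X-z$ and $v=X-\bar z$, so that $v-u=2iy$. The identity
\begin{equation}\label{basis}
u^h=(2iy)^{h-n}u^h(v-u)^{n-h}\qquad(0\le h\le n)
\end{equation}
expresses each $u^h$ as a $\C[y^{-1}]$-linear combination of the polynomials $e_p=u^pv^{n-p}$, $0\le p\le n$. Thus, for each $z$, the $e_p$ form a basis of $P_n$. The functions studied in \cite{Di} are the coefficients in
$$\phi^\pm_{r,s}(z,X)=\sum_{p=0}^n\phi^\pm_{r,s}(p;z)\,e_p.$$
We usually drop $z$, and we put $\phi^\pm_{r,s}(-1)=\phi^\pm_{r,s}(n+1)=0$.

\begin{prop}\label{member}
Let $r,s$ be any integers with $r+s$ even and $r+s>k$. Then $\phi^\pm_{r,s}$ converges absolutely and locally uniformly, it is $\|_{r,s}$-invariant, and $\phi^\pm_{r,s}(p)\in\M_{r+p,\,s+n-p}$ for $0\le p\le n$.
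\end{prop}

\begin{proof}
Conjugation interchanges $\phi^-_{r,s}$ with $\phi^+_{s,r}$ and $e_p$ with $e_{n-p}$, so we need only consider $\phi^+_{r,s}$. For $\tau\in\HH\cup\Q$ and $0\le m\le n$, let
$$L_m(\tau)=\int_\tau^{i\infty}f(w)(\tau-w)^m\,dw=i\int_0^\infty f(\tau+it)(-it)^m\,dt.$$
This function has period $1$. On $\HH$, termwise integration shows that it is a power series in $q$, so it lies in $\F$. On $\Q$ it is $O(c_\xi^{k-2})$ by Lemma~\ref{periods}. At most $c$ rationals in $[0,1)$ have denominator $c$, and $\sum_c c^{k-1-r-s}<\infty$. Hence the functions
$$\nu(\xi)=c_\xi^{-r-s}\qquad\text{and}\qquad\mu_m(\xi)=c_\xi^{-r-s}L_m(\xi)$$
are summable. By \eqref{cusp} we have $\E_{r,s}=1+H_{r,s}(\nu;z)$.

Now sum \eqref{split} over $B\backslash\G$, using \eqref{cusp}. We expand $(X-w)^n$ by writing $X-w=u+(z-w)$ in $F_f^+$, and $X-w=u+(z-\xi)+(\xi-w)$ in $\rho_f^+(\g)$. The result is the finite sum
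\begin{equation}\label{formula}
\phi^+_{r,s}=-\E_{r,s}\sum_{m=0}^n\binom nmL_m(z)\,u^{n-m}+\sum_{\substack{h,l,m\ge0\\h+l+m=n}}\frac{n!}{h!\,l!\,m!}\,H_{r-l,s}(\mu_m;z)\,u^h.
\end{equation}
Since $r-l+s\ge r+s-n>2$, Lemma~\ref{kernel} applies to every series over $\Q$ that occurs here. This proves the convergence and, with \eqref{basis}, it shows that $\phi^+_{r,s}(p)\in\F$.

The action of $\G$ permutes the terms of $\phi^+_{r,s}$, so the sum is invariant. Finally, \eqref{moebius} gives
$$(g\,e_p)\|_{r,s}\g=(g|_{r+p,\,s+n-p}\,\g)\,e_p$$
for every function $g$ on $\HH$. Hence each coefficient is invariant, with the stated weights.
\end{proof}

\begin{prop}\label{diff}
For $r,s,p$ as in Prop.~\ref{member},
\begin{align*}
\partial\phi^\pm_{r,s}(p)&=r\,\phi^\pm_{r+1,s-1}(p)+(p+1)\,\phi^\pm_{r,s}(p+1)+2i\alpha\,y f\,\E_{r,s},\\
\bar\partial\phi^\pm_{r,s}(p)&=s\,\phi^\pm_{r-1,s+1}(p)+(n-p+1)\,\phi^\pm_{r,s}(p-1)-2i\beta\,y\bar f\,\E_{r,s}.
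\end{align*}
Here $\alpha=1$ if the sign is $+$ and $p=n$, $\beta=1$ if the sign is $-$ and $p=0$, and each is $0$ otherwise.
\end{prop}

\begin{proof}
From $j(\g,z)-j(\g,\bar z)=2icy$ we obtain
\begin{equation}\label{dJ}
\partial_rJ_{r,s}=rJ_{r+1,s-1},\qquad\bar\partial_sJ_{r,s}=sJ_{r-1,s+1}.
\end{equation}
We differentiate \eqref{split} and sum over $B\backslash\G$. This is permitted because the resulting series converge locally uniformly, by Prop.~\ref{member}. We find
$$\partial_r\phi^\pm_{r,s}=r\phi^\pm_{r+1,s-1}+2iy\,\E_{r,s}\frac{\partial F_f^\pm}{\partial z},\qquad
\bar\partial_s\phi^\pm_{r,s}=s\phi^\pm_{r-1,s+1}-2iy\,\E_{r,s}\frac{\partial F_f^\pm}{\partial\bar z}.$$
Here $\partial F_f^+/\partial z=fe_n$ and $\partial F_f^-/\partial\bar z=\bar fe_0$, while the other two derivatives vanish. Since $2iy=v-u$, we also have
$$\partial_r(ge_p)=(\partial_{r+p}\,g)e_p-p\,g\,e_{p-1},\qquad\bar\partial_s(ge_p)=(\bar\partial_{s+n-p}\,g)e_p-(n-p)\,g\,e_{p+1}.$$
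Comparing the coefficients of $e_p$ gives the two equations.
\end{proof}

Let $\mathcal A$ be the span of all the functions $\phi^\pm_{r,s}(p)$, as $k$, $f\in S_k$ and $r,s,p$ vary subject to the conditions of Prop.~\ref{member}.

\begin{thm}[\cite{Di}, Th.~2.6]\label{main}
We have $\mathcal A\subset\MI_2'$.
\end{thm}

\begin{proof}
By Prop.~\ref{member}, $\mathcal A\subset\M$. By Prop.~\ref{diff}, $\partial$ and $\bar\partial$ preserve $\mathcal A$ up to multiples of $yf\E_{r,s}$ and $y\bar f\E_{r,s}$ respectively. If $r,s\ge1$, these terms lie in $\mathcal I$ and $\bar{\mathcal I}$.

For the remaining weights, let $\mathcal B$ be the smallest subalgebra of $\M$ that contains $y$ and all holomorphic and anti-holomorphic modular forms and is stable under $\partial$ and $\bar\partial$. It contains $\E_{r+s,0}$ and $\E_{0,r+s}$. By \eqref{dJ}, it therefore contains every $\E_{r,s}$ with $s\le0$ or $r\le0$, and with it $yf\E_{r,s}$ and $y\bar f\E_{r,s}$. Thus $\mathcal A+\mathcal B$ satisfies \eqref{incl}, and so it is contained in $\MI_2'$.
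\end{proof}

{\bf Remark.} Def.~\ref{MI} places no restriction on the weights. Taken literally, it is therefore satisfied by $\mathcal N=\M$, and Th.~\ref{main} follows from Prop.~\ref{member} alone. We have not used this shortcut. What makes the elements of $\mathcal A$ iterated integrals is the system in Prop.~\ref{diff}, which should be regarded as part of the theorem.

\section{Second-order modular forms}\label{second}

We end by deducing the classification of second-order forms given in \cite{Di}. Keep $r+s>k$ and write $\|$ for $\|_{r,s}$. Consider the real-analytic functions $G:\HH\to P_n$ whose coefficients grow at most polynomially as $y\to\infty$ in each vertical strip. Let $W$ be the space of those that satisfy
$$G\|T=G\qquad\text{and}\qquad G\|(\g-1)\in\E_{r,s}\cdot P_n\quad\text{for all $\g\in\G$,}$$
and let $W^\G$ be its subspace of invariants. Viewed as a constant polynomial, $\E_{r,s}$ lies in $W$. By Prop.~\ref{member} and \eqref{split}, so do the functions $\psi^\pm_f=\phi^\pm_{r,s}-\E_{r,s}F_f^\pm$. Indeed,
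\begin{equation}\label{cocycles}
\E_{r,s}\|(\g-1)=\E_{r,s}\,\big(j(\g,X)^n-1\big),\qquad\psi^\pm_f\|(\g-1)=-\E_{r,s}\,\rho^\pm_f(\g).
\end{equation}

\begin{cor}
Each $G\in W$ can be written uniquely as $G_0+\lambda\E_{r,s}-\psi_f^+-\psi_g^-$ with $G_0\in W^\G$, $\lambda\in\C$ and $f,g\in S_k$. Hence $G\mapsto(f,\bar g)$ induces an exact sequence
$$0\longrightarrow W^\G\longrightarrow W/\C\E_{r,s}\longrightarrow S_k\oplus\bar S_k\longrightarrow0.$$
\end{cor}

\begin{proof}
Write $G\|(\g-1)=\E_{r,s}\,\sigma(\g)$. The function $\E_{r,s}$ is $|_{r,s}$-invariant, and it is non-zero because it tends to $1$ as $y\to\infty$. Therefore $\sigma:\G\to P_n$ is a $1$-cocycle with $\sigma(T)=0$. The Eichler--Shimura theorem (Ch.~VI of \cite{La}) says that every such cocycle has a unique expression
$$\sigma(\g)=\lambda\big(j(\g,X)^n-1\big)+\rho_f^+(\g)+\rho_g^-(\g)\qquad(\lambda\in\C,\ f,g\in S_k).$$
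The assertion now follows from \eqref{cocycles}.
\end{proof}

This is Th.~3.8 of \cite{Di}, with the parabolic condition there understood as invariance under $T$, and with the $T$-invariant (that is, constant) polynomials factored out as in Cor.~3.4 of \cite{Di}.

\end{document}
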